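\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
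\newcommand{\Gk}{\mathrm{G}_k}
\newcommand{\Gv}{\mathrm{G}_{k_v}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Malle's conjecture for $S_3\times A$ by ramified primes]{On Malle's conjecture for $S_3\times A$ ordered by the product of ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\neq S_3$ be a finite non-nilpotent group whose commutator subgroup has order $3$, for instance $S_3\times A$ with $A$ any non-trivial abelian group. Over every number field, we prove an asymptotic formula for the number of $G$-extensions ordered by the product of their ramified primes. We determine the leading constant and allow finitely many local conditions. For the dihedral group of order $12$ over $\Q$, we find that the proportion of extensions containing $\Q(\mu_3)$ is $39/179$.
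\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and historical context}
Let $k$ be a number field with absolute Galois group $\Gk$, and let $G$ be a non-trivial finite group. Malle \cite{Malle} predicted the rate of growth of the number of $G$-extensions of $k$ of bounded discriminant. The discriminant favours certain inertia groups over others, and this can distort the statistics of the fields being counted. Wood \cite{Wood} observed this for local behaviour, and Bartel--Lenstra \cite{BL} for class groups. An ordering which treats all inertia groups alike is given by $\rad(L/k)$, the absolute norm of the product of the finite primes that ramify in $L$.

Let $N_k(G;X)$ be the number of Galois extensions $L/k$ in $\bar k$ with group $G$ and $\rad(L/k)\leq X$. The group $\Gk$ permutes the conjugacy classes of $G$ by raising them to the power given by the cyclotomic character. Let $b(k,G)$ be the number of orbits of non-trivial classes. For this ordering, the strong form of Malle's conjecture is the following.

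\begin{conjecture}\label{conj}
There are a constant $c>0$ and an integer $b\geq b(k,G)$ such that
\[N_k(G;X)\sim cX(\log X)^{b-1}.\]
\end{conjecture}

Malle's heuristic gives $b=b(k,G)$. As in the example of Kl\"uners \cite{Kluners}, extensions containing a cyclotomic subfield may force a larger value. Loughran and Santens \cite{LS1,LS2} have predicted the contribution of these extensions, as well as the leading constant. We list the results closest to ours.
\begin{itemize}
\item Wood \cite{Wood} proved Conjecture \ref{conj} for abelian groups.
\item Koymans and Pagano \cite{KP} exhibited groups of nilpotency class $2$ for which $b=b(k,G)$ fails.
\item Shankar and Thorne \cite{ST} proved the conjecture for $S_3$ over $\Q$.
\item For the ordering by discriminant in degree $n|A|$, Wang \cite{Wang} and Masri, Thorne, Tsai and Wang \cite{MTTW} treated $S_n\times A$ with $n\in\{3,4,5\}$ and $A$ abelian. Mishra and Ray \cite{MR} extended Wang's theorem to nilpotent $A$. A general inductive framework is given in \cite{ALWW}.
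\item Koymans, Lemke Oliver, Sofos and Thorne \cite{KLST} counted Galois extensions of $\Q$ with group $D_6=S_3\times C_2$ by discriminant. For the same group ordered by $\rad$, the asymptotic formula is posed as a conjecture in \cite[Conjecture 7.15]{LS2}.
\end{itemize}
In \cite{Wang,MTTW,MR}, a single $A$-extension accounts for a positive proportion of the fields. One fixes it, counts $S_n$-extensions, and sums a convergent series. That approach is not available for $\rad$. Here both factors vary, and the primes which ramify in both affect the power of $\log X$.

\subsection{Main result}
Let $B$ be a finite abelian group, let $\varepsilon:B\to\{\pm1\}$ be a surjection with kernel $A$, and set
\[G:=C_3\rtimes_\varepsilon B,\qquad N:=C_3\times A.\]
The centre of $G$ is $A$, and $G/A\simeq S_3$. Since $H^2(B,\F_3(\varepsilon))=0$, these are exactly the non-nilpotent finite groups with commutator subgroup of order $3$. Taking $B=C_2\times A$ gives $G=S_3\times A$.

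Let $e$ be the exponent of $G$. A character $\chi:\Gk\to\{\pm1\}$ is \emph{cyclotomic} if it factors through $\Gal(k(\mu_e)/k)$. It is \emph{liftable} if $\chi=\varepsilon\circ\psi$ for some homomorphism $\psi:\Gk\to B$. For a finite $\Gk$-module $M$ we write $M^*:=\Hom(M,\bar k^\times)$, and we give $A$ and $B$ the trivial action. Put $M_\chi:=\F_3(\chi)\times A$, and let $b_\chi$ be the number of $\Gk$-orbits on $M_\chi^*\setminus\{0\}$. Define $b^*(k,G)$ to be the maximum of $b(k,G)$ and of the $b_\chi$ with $\chi$ non-trivial, cyclotomic and liftable.

\begin{theorem}\label{main}
Let $k$ be a number field and let $G\neq S_3$ be a finite non-nilpotent group whose commutator subgroup has order $3$. There is a constant $c(k,G)>0$ such that
\[N_k(G;X)\sim c(k,G)\,X(\log X)^{b^*(k,G)-1}.\]
If $G=S_3\times A$, then $b^*(k,G)=b(k,G)=3b(k,A)+2$.
\end{theorem}

To our knowledge, this is the first infinite family of non-nilpotent groups for which Conjecture \ref{conj} has been proved.

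We next describe the constant. For a homomorphism $\varphi$ from a local or global Galois group to $G$, let $\bar\varphi$ be its projection to $B$, and put $\chi_\varphi:=\varepsilon\circ\bar\varphi$. At a place $v$, let $\rad(\varphi_v)$ be the norm of $v$ if $v$ is finite and $\varphi_v$ is ramified, and $1$ otherwise. Set $\rad(\varphi):=\prod_v\rad(\varphi_v)$. Let $\Sh(M)\subset H^1(k,M)$ be the group of classes that vanish at almost all places. The group $\Sh(B^*)$ is finite, and it is trivial outside the special case of the Grunwald--Wang theorem. Let $S_0$ be the set of places dividing $e\infty$. For a prime $\fp\notin S_0$ of norm $|\fp|$, let $\kappa(\fp)$ be the number of non-trivial conjugacy classes of $G$ fixed by $g\mapsto g^{|\fp|}$.

\begin{theorem}\label{constant}
Let $k$ and $G$ be as in Theorem \ref{main}, and put $b:=b(k,G)$. Let $S\supseteq S_0$ be a finite set of places, and let $\Sigma\subseteq\prod_{v\in S}\Hom(\Gv,G)$ be stable under conjugation in each coordinate. The number of surjections $\varphi:\Gk\to G$ such that $\chi_\varphi$ is not cyclotomic, $(\varphi_v)_{v\in S}\in\Sigma$ and $\rad(\varphi)\leq X$ is $(c(\Sigma)+o(1))X(\log X)^{b-1}$, where
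\[
c(\Sigma)=\frac{|G|\,|\Sh(B^*)|}{(b-1)!\,|H^0(k,B^*)|}
\Bigg(\sum_{(\varphi_v)\in\Sigma^\perp}\prod_{v\in S}\frac{1}{|G|\rad(\varphi_v)}\Bigg)
\lim_{s\to1^+}(s-1)^b\prod_{\fp\notin S}\Big(1+\frac{\kappa(\fp)}{|\fp|^s}\Big).
\]
Here $\Sigma^\perp$ consists of the tuples in $\Sigma$ for which $(\bar\varphi_v)_{v\in S_0}$ is orthogonal to $\Sh(B^*)$ under the local Tate pairings.
\end{theorem}

This constant has the form predicted in \cite{LS1}. In particular, among these extensions the completions at primes outside $S_0$ are independent, and each $\varphi_\fp$ occurs with probability proportional to $\rad(\varphi_\fp)^{-1}$. The contribution of each cyclotomic character is given by a similar formula; see Propositions \ref{fixed} and \ref{tauber}.

\begin{corollary}\label{D6}
We have
\[N_\Q(D_6;X)\sim\frac{179}{2688}\prod_p\Big(1-\frac1p\Big)^5\Big(1+\frac5p\Big)\cdot X(\log X)^4.\]
The proportion of these fields that contain $\Q(\mu_3)$ tends to $39/179$.
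\end{corollary}

The proportion stated in \cite[Conjecture 7.15]{LS2} is $3/59$, so the corollary corrects that value. All the local masses are displayed in Section \ref{s:end}.

\subsection{Outline of the proof}
We fix $\chi_\varphi=\chi$ and apply Poisson summation to $M_\chi$, as in Frei--Loughran--Newton \cite{FLN} and Alberts--O'Dorney \cite{AO}. The dual sum has a principal part, together with terms indexed by certain cubic fields. For $G=S_3$ this expansion is due to Cohen--Morra \cite{CM} and Cohen--Thorne \cite{CT}. For our groups, each cubic field is weighted by a function of its discriminant which grows like a high divisor function. Even for the ordinary divisor function, evaluating such a sum is the main difficulty in \cite{KLST}.

We show that these sums need not be evaluated. For real $s>1$ all the Euler products are positive. Those attached to cubic fields have poles of smaller order, and the gain suffices to absorb an upper bound which loses one logarithm. That bound follows from a local uniformity estimate for cubic extensions. The principal part is evaluated by a second Poisson summation, over $B$. Finally, twisting by characters with values in the centre of $G$ turns the behaviour on the real axis into an asymptotic formula.

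\subsection{Organization}
Section \ref{s2} fixes notation and collects facts on Poisson summation and Euler products. Section \ref{s3} contains the uniformity estimate and its consequence for divisor sums, along with a form of the Chebotarev density theorem for families. The main results are proved in Section \ref{s4}.

\subsection{Outlook}
We do not obtain the full analogue of \cite{MR} for this ordering. Our argument requires $B$ to be abelian, and it does not apply to $S_4$ or $S_5$. To replace $C_3$ by $C_\ell$ one would need a version of Proposition \ref{uniform} for dihedral extensions of degree $\ell$.

\section{Preliminary results}\label{s2}

We keep the notation of the Introduction, and assume throughout that $A\neq1$. We write $|\mathfrak a|$ for the absolute norm of an ideal, and $\Disc(K):=|\disc(K/k)|$. Let $\omega$ be the cyclotomic character modulo $3$, so that $M_\chi^*=\F_3(\chi\omega)\times A^*$.

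For a finite $\Gk$-set $T$ which is unramified at $\fp$, let $\pi_T(\fp)$ be the number of points fixed by Frobenius. For $\fp\notin S_0$ put
\[g_A(\fp):=\pi_{A^*}(\fp)=|\Hom(\cO_\fp^\times,A)|,\qquad g_B(\fp):=\pi_{B^*}(\fp)=|\Hom(\cO_\fp^\times,B)|.\]
Let $\alpha$ and $\beta$ be the numbers of $\Gk$-orbits on $A^*$ and $B^*$. These are the mean values of $g_A$ and $g_B$. If $c$ generates $C_3$, the conjugacy classes of $G$ are the classes of the elements of $B$ and the sets $\{ca,c^{-1}a\}$ with $a\in A$. Hence
\begin{equation}\label{exponents}
\kappa=g_A+g_B-1,\qquad b:=b(k,G)=\alpha+\beta-1,\qquad \beta>\alpha\geq2.
\end{equation}
The inequalities hold because $B^*\to A^*$ is onto with kernel $\{1,\varepsilon\}$, and $A\neq1$.

\subsection{Poisson summation}
We write $\langle\ ,\ \rangle_v$ for the local Tate pairing, with values in $\mathbb C^\times$.

\begin{proposition}\label{poisson}
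Let $M$ be a finite $\Gk$-module. For each place $v$ let $F_v$ be a function on $H^1(k_v,M)$, equal for almost all $v$ to the indicator function $1_{\mathrm{ur}}$ of the unramified classes. Then
\[\sum_{u\in Z^1(k,M)}\prod_vF_v(u_v)=\frac{|M|}{|H^0(k,M^*)|}\sum_{y\in H^1(k,M^*)}\prod_v\widehat F_v(y_v),\]
where $\widehat F_v(y):=|M|^{-1}\sum_{u\in Z^1(k_v,M)}F_v(u)\langle u,y\rangle_v$.
\end{proposition}

\begin{proof}
This is the Poisson formula of \cite[Section 2]{AO}, a consequence of Poitou--Tate duality and the Greenberg--Wiles formula. We have written it for cocycles, using $|Z^1|=|M|\,|H^1|/|H^0|$.
\end{proof}

At a prime $\fp\nmid|M|$, local duality shows that the constant function $1$ has transform $|H^0(k_\fp,M^*)|\cdot1_{y=0}$. If moreover $M$ is unramified at $\fp$, then $1_{\mathrm{ur}}$ has transform $1_{\mathrm{ur}}$. We shall apply Proposition \ref{poisson} with infinitely many non-trivial $F_\fp$. In every case the dual side is a finite sum of absolutely convergent Euler products, and the identity follows by truncating and passing to the limit.

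Fix a finite set of places $S\supseteq S_0$ which contains all primes of norm at most $16|G|^2$, and for which restriction to inertia gives a surjection
\begin{equation}\label{surj}
\Hom(\Gk,A)\longrightarrow\bigoplus_{\fp\notin S}\Hom(\cO_\fp^\times,A).
\end{equation}
Every large enough $S$ has this property. Indeed, the classes in $H^1(k,A^*)$ that are trivial on $S$ and unramified elsewhere form a finite group which decreases with $S$. For large $S$ they are therefore trivial everywhere. Proposition \ref{poisson} then shows that allowing ramification at further primes $\fp_1,\dots,\fp_r$ multiplies the number of homomorphisms by $\prod_ig_A(\fp_i)$, which gives the surjectivity.

From now on $\fp$ denotes a prime outside $S$. Implied constants may depend on $k$, $G$, $S$, and on the weight $x$ and test function $f$ introduced below. The letter $C$ denotes such a constant, not always the same one.

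\subsection{Torsors and Euler products}
A class $y\in H^1(k,M)$ defines a torsor $T_y$, which we regard as a finite $\Gk$-set. Where it is unramified, $\pi_{T_y}(\fp)=|H^0(k_\fp,M)|\cdot1_{y_\fp=0}$.

\begin{lemma}\label{orbits}
The number of orbits on $T_y$ is at most the number of orbits on $M$, with equality if and only if $y\in\Sh(M)$. The group $\Sh(M)$ is finite, and its elements vanish at every finite place where $M$ is unramified.
\end{lemma}

\begin{proof}
An element $\sigma\in\Gk$ fixes either $0$ or $|M^\sigma|$ points of $T_y$. Burnside's lemma gives the inequality, with equality exactly when every $\sigma$ has a fixed point. By the Chebotarev density theorem, this means that $y\in\Sh(M)$. In that case, any $\sigma$ acting trivially on $M$ acts trivially on $T_y$. The last two assertions follow.
\end{proof}

\begin{definition}
A \emph{weight} is a family $x=(x_\fp)$ of continuous functions of $s\in[1,2]$ such that, uniformly in $\fp$ and $s$,
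\[0<x_\fp\leq\tfrac12,\qquad x_\fp=|\fp|^{-s}\big(1+O(|\fp|^{-1/2})\big).\]
For a squarefree ideal $\fn$ prime to $S$, we put $x_\fn:=\prod_{\fp\mid\fn}x_\fp$.
\end{definition}

The main example is $x_\fp=|\fp|^{-s}$. Other weights are needed in Proposition \ref{tauber}. We let $\eta:=s-1$ tend to $0$ from above, and set
\[z:=\exp\big((\log(1/\eta))^3\big).\]
We write $\cL$ for a factor of the form $(\log(1/\eta))^C$. By Mertens' theorem, $\prod_{|\fp|\leq z}(1+C/|\fp|)\ll\cL$.

\begin{lemma}\label{euler}
Let $\fn$ be squarefree and prime to $S$. Let $T$ be a $\Gk$-set with at most $|G|$ elements and $m$ orbits, unramified outside $S$ and $\fn$. Then
\[\prod_{\fp\nmid\fn}\big(1+(\pi_T(\fp)-1)x_\fp\big)\ll\eta^{1-m}(\log3|\fn|)^C.\]
For fixed $T$ and $\fn$, the product is asymptotic to $c\,\eta^{1-m}$, where $c>0$ depends on $x$ only through the values $x_\fp(1)$.
\end{lemma}

\begin{proof}
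Let $K_1,\dots,K_m$ be the fields corresponding to the orbits. The logarithm of the product differs from $\sum_i\log\zeta_{K_i}(s)-\log\zeta_k(s)$ by a series which converges uniformly on $[1,2]$ and is $O(1+\sum_{\fp\mid\fn}|\fp|^{-1})$. This gives the second assertion.

Let $D_i$ be the absolute discriminant of $K_i$, so that $\log3D_i\ll\log3|\fn|$. By its Hadamard product, $s(s-1)$ times the completed zeta function of $K_i$ increases for $s\geq1$. For $s<1+1/\log3D_i$ we compare with the value at $1+1/\log3D_i$, and otherwise we use $\zeta_{K_i}\leq\zeta^{[K_i:\Q]}$ directly. We obtain $\eta\,\zeta_{K_i}(s)\ll(\log3D_i)^C$, which gives the first assertion.
\end{proof}

\section{Local uniformity estimates}\label{s3}

\subsection{Cubic extensions ramified at given primes}
For a fixed ideal $\fq$, the following bound is contained in the work of Datskovsky and Wright \cite{DW}. We need it uniformly in $\fq$.

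\begin{proposition}\label{uniform}
Let $\fq$ be a squarefree ideal prime to $S$ with $|\fq|\leq X^{1/6}$. The number of cubic extensions $K/k$ with $\Disc(K)\leq X$ and $\fq\mid\disc(K/k)$ is
\[\ll\frac{X}{|\fq|}\prod_{\fp\mid\fq}\Big(1+\frac1{|\fp|}\Big).\]
\end{proposition}

\begin{proof}
Put $n:=[k:\Q]$ and $\lambda:=X^{1/4n}$. For $a\in k$, let $\|a\|$ be the largest modulus of a conjugate of $a$. The group $\GL_2$ acts on binary cubic forms $F(U,V)=\sum_{i=0}^3a_iU^{3-i}V^i$ by $gF=\det(g)^{-1}F((U,V)g)$, and $\disc(gF)=\det(g)^2\disc(F)$.

Choose a form $F$ over $k$ which defines $K$. Apply the Delone--Faddeev correspondence to the local maximal orders of $K$. This gives $g\in\GL_2(\mathbb A_k)$ such that, at each finite place, $gF$ is integral and its discriminant generates $\disc(K/k)$. At the infinite places we may take $gF$ from a fixed finite list of forms. Thus $gF$ lies in a fixed compact set, and $|\det g|_{\mathbb A}^2\asymp\Disc(K)^{-1}$.

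By reduction theory, $g\in\Omega\cdot\operatorname{diag}(ut,u/t)\cdot\GL_2(k)$. Here $\Omega$ is a fixed compact set, $u>0$, and $t\geq1$ is a power of $2$, with $u$ and $t$ embedded diagonally at the infinite places. We have $u^{-1}\ll\lambda$. Replace $F$ by the corresponding $\GL_2(k)$-translate and clear a bounded denominator. We find that $K$ is defined by a form with
\begin{equation}\label{box}
a_i\in\cO_k,\qquad\|a_i\|\ll\lambda t^{2i-3}\quad(0\leq i\leq3).
\end{equation}
This form defines an order in $K$, so $\fq\mid\disc(F)$. It is irreducible, so $a_0\neq0$ and $t^3\ll\lambda$. The forms $F(U+wV,V)$ with $w\in\cO_k$ and $\|w\|\leq t^2$ are distinct and also satisfy \eqref{box}. Hence $K$ accounts for $\gg t^{2n}$ such forms.

We now count these forms for a given $t$. A non-zero element $a$ of an ideal $\mathfrak a$ has $\|a\|\geq|\mathfrak a|^{1/n}$. So the ball $\|a\|\leq R$ contains $O(1+R^n/|\mathfrak a|)$ elements of each class modulo $\mathfrak a$, and $O(R^n/|\mathfrak a|)$ non-zero elements of $\mathfrak a$. The bounds $R$ for $a_1,a_2,a_3$ satisfy $R^n\gg\lambda^{2n/3}\geq|\fq|$.

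Given $a_0$, the number of triples $(a_1,a_2,a_3)$ modulo $\fp$ with $\fp\mid\disc(F)$ is $|\fp|^2$ if $\fp\nmid a_0$. If $\fp\mid a_0$, it is at most $2|\fp|^2$, since then $\disc(F)\equiv a_1^2(a_2^2-4a_1a_3)$. The number of forms is therefore
\[\ll\frac{(\lambda t)^{3n}}{|\fq|}\sum_{\mathfrak a\mid\fq}\#\{0\neq a_0\in\mathfrak a:\|a_0\|\ll\lambda t^{-3}\}\ll\frac X{|\fq|}\sum_{\mathfrak a\mid\fq}\frac1{|\mathfrak a|}.\]
Divide by $t^{2n}$ and sum over $t$.
\end{proof}

For an extension $K/k$, let $\fd_K$ be the product of the ramified primes outside $S$. The next proof uses the method of Erd\H os \cite{Erdos}. Over $\Q$, sharper bounds of this kind are due to Chan, Koymans, Pagano and Sofos \cite{CKPS}.

\begin{proposition}\label{divisor}
Let $h\geq0$ be a multiplicative function on squarefree ideals, bounded at primes. Suppose that $\sum_{|\fp|\leq Y}h(\fp)/|\fp|\leq\gamma\log\log Y+O(1)$ for $Y\geq3$, where $\gamma\geq0$. Then, with $K$ running over cubic extensions of $k$,
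\[\sum_Kh(\fd_K)\Disc(K)^{-s}\ll_h\eta^{-\gamma-1}.\]
\end{proposition}

\begin{proof}
By partial summation, it suffices to show that the sum of $h(\fd_K)$ over $\Disc(K)\leq X$ is $O(X(\log X)^\gamma)$. Let $H\geq2$ be an upper bound for $h$ at primes. List the primes dividing $\fd_K$ by increasing norm, and let $\fq$ be the longest initial product with $|\fq|\leq X^{1/6}$.

Suppose first that $\fq=\fd_K$, or that the next prime has norm greater than $X^{1/12}$. Then $h(\fd_K)\leq H^{12}h(\fq)$. By Proposition \ref{uniform}, these fields contribute
\[\ll X\prod_{|\fp|\leq X}\Big(1+\frac{h(\fp)}{|\fp|}+\frac{H}{|\fp|^2}\Big)\ll X(\log X)^\gamma.\]

Otherwise the next prime has norm in $(X^{1/(j+1)},X^{1/j}]$ for some integer $j\geq12$. Then $h(\fd_K)\leq H^{j+1}h(\fq)$ and $|\fq|>X^{1/12}$, and the primes dividing $\fq$ have norm at most $X^{1/j}$. Put $\sigma:=24j\log H/\log X$, so that $|\fq|^\sigma>H^{2j}$. For $|\fp|\leq X^{1/j}$ we have $|\fp|^\sigma=1+O(\sigma\log|\fp|)$, and the sum of $\sigma\log|\fp|/|\fp|$ over these primes is $O(1)$. Hence these fields contribute
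\[\ll H^{-j}X\prod_{|\fp|\leq X^{1/j}}\Big(1+\frac{h(\fp)|\fp|^\sigma}{|\fp|}\Big(1+\frac1{|\fp|}\Big)\Big)\ll H^{-j}X(\log X)^\gamma.\]
Summing over $j$ completes the proof.
\end{proof}

\subsection{Frobenius elements in almost all extensions}
We use the following result of Lemke Oliver and Smith \cite[Definition 1.8 and Theorem 1.9]{LOS}. Here $D_L$ denotes the absolute discriminant of $L$.

\begin{theorem}\label{cheb}
Let $k'$ be a number field, $d\geq2$ and $\delta>0$. There are constants $c,C>0$ and a set of exceptional extensions of $k'$, containing $O(D^\delta)$ members with $D_L\leq D$, with the following property. If $L/k'$ is a non-trivial Galois extension of degree at most $d$ which is not exceptional, and $\rho$ is a faithful irreducible character of $\Gal(L/k')$, then
\[\Big|\sum_{|\mathfrak P|\leq Y}\rho(\operatorname{Frob}_{\mathfrak P})\Big|\leq\frac Y{\log Y}\exp\big(-c\sqrt{\log Y}\big)\qquad\text{for all }Y\geq(\log D_L)^C.\]
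The sum is over the primes of $k'$ that are unramified in $L$.
\end{theorem}

Let $\mathcal K$ be the set of Galois extensions $L/k$ with group $C_2$ or $S_3$ such that $\fd_L\neq(1)$ and the inertia groups at primes dividing $\fd_L$ have order $2$. Let $\rho_L$ be the faithful irreducible character of $\Gal(L/k)$. The inertia groups outside $S$ generate $\Gal(L/k)$. Therefore each $L\in\mathcal K$ is linearly disjoint from every extension of $k$ that is unramified outside $S$.

\begin{corollary}\label{tail}
Let $T$ be a finite $\Gk$-set which is unramified outside $S$. There is a set of exceptional $L\in\mathcal K$, independent of $s$ and containing $O_T(Q^{1/2})$ members with $|\fd_L|\leq Q$, such that for all other $L\in\mathcal K$ with $|\fd_L|\leq\exp(\eta^{-2})$,
\[\sum_{|\fp|>z,\ \fp\nmid\fd_L}\pi_T(\fp)\rho_L(\fp)x_\fp\ll_T\eta.\]
\end{corollary}

\begin{proof}
We may assume that $T$ is transitive, corresponding to a field $k'$. The extension $Lk'/k'$ has the same group as $L/k$, and it determines $L$ up to $O(1)$ choices. Its absolute discriminant is $O(|\fd_L|^C)$. We apply Theorem \ref{cheb} to it with $\delta$ small.

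There are $\pi_T(\fp)$ primes of $k'$ of relative degree one above $\fp$, and the primes of higher degree contribute $O(Y^{1/2})$ to the sum in that theorem. For small $\eta$ we have $z\geq(\log D_{Lk'})^C$. Hence the sum of $\pi_T(\fp)\rho_L(\fp)$ over $|\fp|\leq Y$ is $O(Y\exp(-c\sqrt{\log Y}))$ for all $Y\geq z$. Partial summation bounds the required sum by $O(\sqrt{\log z}\exp(-c\sqrt{\log z})+z^{-1/2})$, which is $O(\eta)$.
\end{proof}

\section{Proof of the main theorem}\label{s4}

A \emph{test function} is a function $f$ on $\prod_{v\in S}\Hom(\Gv,G)$ which is invariant under conjugation in each coordinate. By linearity we may assume, when convenient, that $f=\prod_{v\in S}f_v$ with $f_v\geq0$. Let $\fr(\varphi)$ be the product of the primes outside $S$ at which $\varphi$ ramifies. For a set $\cX$ of characters $\Gk\to\{\pm1\}$, define
\[Z_\cX(f,x):=\sum_{\varphi:\Gk\to G,\ \chi_\varphi\in\cX}f(\varphi)\,x_{\fr(\varphi)}.\]
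We do not yet require $\varphi$ to be surjective.

\subsection{The series for a fixed quadratic character}
Let $\chi$ be liftable, and put $\fd=\fd_\chi:=\fr(\chi)$. By \eqref{surj}, there is a lift $\psi_\chi:\Gk\to B\subset G$ which is unramified outside $S$ and $\fd$. The homomorphisms $\varphi$ with $\chi_\varphi=\chi$ are the products $u\psi_\chi$ with $u\in Z^1(k,M_\chi)$.

If $\fp\mid\fd$, the existence of $\psi_\chi$ shows that $g_B(\fp)=2g_A(\fp)$. Define a multiplicative function by
\[h(\fp):=\big(g_B(\fp)-g_A(\fp)\big)\big(1+C|\fp|^{-1/2}\big),\]
with $C$ so large that $g_A(\fp)x_\fp\leq h(\fp)|\fp|^{-s}$ at all such primes. The mean value of $h(\fp)$ is $\beta-\alpha$.

In what follows, $\xi\in H^1(k,\F_3(\chi\omega))$ and $y\in H^1(k,A^*)$ run over the classes that are unramified outside $S$. The set of $y$ is finite and independent of $\chi$. We write $g_y:=\pi_{T_y}$ and $r_\xi:=\pi_{T_\xi}$, and we note that $0\leq g_y\leq g_A$.

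\begin{lemma}\label{fibre}
We have
\[Z_{\{\chi\}}(f,x)=\frac{|N|}{|H^0(k,M_\chi^*)|}\sum_{\xi,y}\widehat f(\chi,\xi,y)\,E(\chi,\xi,y).\]
Here $\widehat f=O(1)$ is the Fourier transform of $u\mapsto f(u\psi_\chi)$ at the places of $S$, and
\[E(\chi,\xi,y):=\prod_{\fp\mid\fd}g_y(\fp)x_\fp\prod_{\fp\nmid\fd}\big(1+(g_y(\fp)r_\xi(\fp)-1)x_\fp\big).\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{poisson} to $M_\chi$. For $\fp\nmid\fd$ the local function is $(1-x_\fp)1_{\mathrm{ur}}+x_\fp$. Its transform is supported on the unramified classes, where it equals $1-x_\fp+g_y(\fp)r_\xi(\fp)x_\fp$. For $\fp\mid\fd$ the local function is the constant $x_\fp$. At such a prime $\F_3(\chi\omega)$ has no local cohomology, so the transform is $g_A(\fp)x_\fp1_{y_\fp=0}$.
\end{proof}

\begin{proposition}\label{fixed}
Let $\chi$ be liftable and unramified outside $S$. Then
\[Z_{\{\chi\}}(f,x)=\frac{|N|\,|\Sh(M_\chi^*)|}{|H^0(k,M_\chi^*)|}\Big(\frac1{|N|^{|S|}}\sum_{(u_v)}f(u\psi_\chi)\Big)\prod_\fp\big(1+(\pi_{M_\chi^*}(\fp)-1)x_\fp\big)+O(\eta^{1-b_\chi}),\]
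where $(u_v)$ runs over the tuples in $\prod_{v\in S}Z^1(k_v,M_\chi)$ that are orthogonal to $\Sh(M_\chi^*)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{orbits} and \ref{euler}, the terms of Lemma \ref{fibre} with $(\xi,y)\notin\Sh(M_\chi^*)$ are $O(\eta^{1-b_\chi})$. The other terms all have the displayed Euler product, which is of order $\eta^{-b_\chi}$. We sum $\widehat f$ over them using orthogonality of characters.
\end{proof}

\subsection{Summing over quadratic characters}
Let $\cX^\circ$ be the set of characters $\Gk\to\{\pm1\}$ that are not cyclotomic.

\begin{proposition}\label{generic}
We have
\[Z_{\cX^\circ}(f,x)=\frac{|G|\,|\Sh(B^*)|}{|H^0(k,B^*)|}\Big(\frac1{|G|^{|S|}}\sum_{(\varphi_v)}f((\varphi_v))\Big)\prod_\fp\big(1+\kappa(\fp)x_\fp\big)+O(\eta^{1-b}\cL),\]
where $(\varphi_v)$ runs over the tuples in $\prod_{v\in S}\Hom(\Gv,G)$ with $(\bar\varphi_v)$ orthogonal to $\Sh(B^*)$.
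\end{proposition}

The proof consists of the next two lemmas. For $\fp\nmid\fd$ we have $r_0(\fp)=2+\chi\omega(\fp)$. Let $E^\flat(\chi,y)$ be obtained from $E(\chi,0,y)$ by replacing $r_0(\fp)$ with $2$ for all $|\fp|>z$. Set
\[Z^\flat:=\frac{|N|}{|H^0(k,A^*)|}\sum_{\chi\text{ liftable}}\ \sum_y\widehat f(\chi,0,y)\,E^\flat(\chi,y).\]

\begin{lemma}\label{remove}
We have $Z_{\cX^\circ}(f,x)=Z^\flat+O(\eta^{1-b}\cL)$.
\end{lemma}

\begin{proof}
By \eqref{exponents}, both $2\alpha-1$ and $\beta$ are at most $b-1$. Uniformly in $\chi$ and $y$,
\begin{equation}\label{flatbound}
E^\flat(\chi,y)\leq\frac{h(\fd)}{|\fd|^s}\prod_\fp\big(1+(2g_A(\fp)-1)x_\fp\big)\prod_{|\fp|\leq z}(1+|A|x_\fp)\ll\frac{h(\fd)}{|\fd|^s}\,\eta^{1-2\alpha}\cL.
\end{equation}
There are finitely many $\chi$ with $\fd=(1)$, and those in $\cX^\circ$ have $b_\chi=2\alpha-1$. By Proposition \ref{fixed} and \eqref{flatbound}, we may discard all these characters on both sides.

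Suppose from now on that $\fd\neq(1)$, so that $H^0(k,M_\chi^*)=H^0(k,A^*)$. The splitting field $L$ of $T_\xi$ lies in $\mathcal K$ and has $\fd_L=\fd$. It determines $\chi$ and $\pm\xi$. If $\xi=0$, then $L$ is quadratic and $r_\xi=2+\rho_L$. If $\xi\neq0$, then $r_\xi=1+\rho_L$, and $L$ is the Galois closure of a cubic extension $K$ with $\fd_K=\fd$ and $\Disc(K)\asymp|\fd|$. Each $\fd$ arises from $O(1)$ characters $\chi$. Using this and Proposition \ref{divisor}, we obtain
\begin{equation}\label{twosums}
\sum_\chi\frac{h(\fd)}{|\fd|^s}\ll\eta^{\alpha-\beta},\qquad\sum_\chi\sum_{\xi\neq0}\frac{h(\fd)}{|\fd|^s}\ll\eta^{\alpha-\beta-1}.
\end{equation}
By linear disjointness, $T_\xi\times T_y$ has at most $2\alpha$ orbits. So Lemma \ref{euler} gives
\begin{equation}\label{crude}
E(\chi,\xi,y)\ll\frac{h(\fd)}{|\fd|^s}\,\eta^{1-2\alpha}(\log3|\fd|)^C.
\end{equation}

We first remove the terms with $|\fd|>\exp(\eta^{-2})$. For these, $|\fd|^{-\eta/2}(\log3|\fd|)^C\ll\exp(-1/4\eta)$. By \eqref{flatbound}, \eqref{crude}, and \eqref{twosums} at the point $1+\eta/2$, their total on either side is $O(1)$.

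Next we remove the terms for which $L$ is exceptional in Corollary \ref{tail} for one of the finitely many sets $T_y$. There are $O(Q^{1/2})$ such terms with $|\fd|\leq Q$, and $h(\fd)(\log3|\fd|)^C\ll|\fd|^{1/4}$. By \eqref{flatbound} and \eqref{crude}, they contribute $O(\eta^{1-2\alpha}\cL)$.

Corollary \ref{tail} applies to all remaining terms. If $\xi\neq0$, it gives
\[E(\chi,\xi,y)\leq\frac{h(\fd)}{|\fd|^s}\exp\Big(\sum_\fp(g_A(\fp)-1)x_\fp+\sum_{\fp\nmid\fd}g_y(\fp)\rho_L(\fp)x_\fp\Big)\ll\frac{h(\fd)}{|\fd|^s}\,\eta^{1-\alpha}\cL.\]
By \eqref{twosums}, these terms contribute $O(\eta^{-\beta}\cL)$. If $\xi=0$, taking logarithms of the Euler factors with $|\fp|>z$ gives $E(\chi,0,y)=E^\flat(\chi,y)(1+O(\eta))$. By \eqref{flatbound} and \eqref{twosums}, the resulting error is
\[\ll\eta\cdot\eta^{1-2\alpha}\cdot\eta^{\alpha-\beta}\cL=\eta^{1-b}\cL.\qedhere\]
\end{proof}

\begin{lemma}\label{evaluate}
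The sum $Z^\flat$ equals the main term in Proposition \ref{generic}, up to $O(\eta^{1-b}\cL)$.
\end{lemma}

\begin{proof}
We define functions $W_v$ on $\Hom(\Gv,B)$. For $v\in S$, put
\[W_v(\psi):=\frac13\sum_{\bar\varphi_v=\psi}f_v(\varphi_v).\]
For $\fp\notin S$, let $J_\fp$ be the subgroup of those $\psi$ for which $\varepsilon\psi$ is unramified. It has order $|B|g_A(\fp)$. Let $\tau_\fp(\psi):=\varepsilon\psi(\operatorname{Frob}_\fp)$ on $J_\fp$, and $\tau_\fp:=0$ elsewhere. Put
\[W_\fp:=(1-x_\fp)1_{\mathrm{ur}}+x_\fp1_{J_\fp}+x_\fp+1_{|\fp|\leq z}\,\omega(\fp)x_\fp\tau_\fp.\]

Fix $\chi$, and consider the functions $a\mapsto W_v(a\psi_\chi)$ on $\Hom(\Gv,A)$. Their transforms at $y$ are the local factors of $\widehat f(\chi,0,y)E^\flat(\chi,y)$. We apply Proposition \ref{poisson} to $A$, sum over $\chi$, and then apply it to $B$. This yields
\[Z^\flat=3\sum_{\psi:\Gk\to B}\prod_vW_v(\psi_v)=\frac{|G|}{|H^0(k,B^*)|}\sum_{t\in H^1(k,B^*)}\prod_v\widehat W_v(t_v).\]

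The transforms of the first three terms of $W_\fp$ are supported on unramified classes. The function $\tau_\fp$ is a character of $J_\fp$ which is non-trivial on the unramified subgroup, so its transform is supported on ramified classes. Consequently, for unramified $t_\fp$,
\[0<\widehat W_\fp(t_\fp)\leq1+\big(g_A(\fp)+\pi_{T_t}(\fp)-1\big)x_\fp,\]
and $\widehat W_\fp(0)=1+\kappa(\fp)x_\fp$. For ramified $t_\fp$, we have $|\widehat W_\fp(t_\fp)|\leq|A|x_\fp1_{|\fp|\leq z}$.

The classes $t\in\Sh(B^*)$ vanish outside $S$. By orthogonality of characters, they give exactly the main term. Let $t$ be any other class which contributes, and let $\fn$ be the product of its ramified primes outside $S$. These primes have norm at most $z$. By Lemma \ref{orbits}, the set $A^*\sqcup T_t$ has at most $\alpha+\beta-1=b$ orbits. By Lemma \ref{euler}, the contribution of $t$ is
\[\ll\eta^{1-b}(\log3|\fn|)^C\prod_{\fp\mid\fn}\frac C{|\fp|}.\]
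A given $\fn$ arises from $O(\prod_{\fp\mid\fn}|B|)$ classes. Moreover $(\log3|\fn|)^C\ll\cL\,|\fn|^{1/\log z}\leq\cL\prod_{\fp\mid\fn}3$. Hence the total contribution of these classes is
\[\ll\eta^{1-b}\cL\prod_{|\fp|\leq z}\Big(1+\frac C{|\fp|}\Big)\ll\eta^{1-b}\cL.\qedhere\]
\end{proof}

This proves Proposition \ref{generic}.

\subsection{From the real axis to the counting function}
Let $\cX$ be either $\cX^\circ$, or $\{\chi\}$ with $\chi$ liftable and cyclotomic. Put $\nu:=b$ in the first case and $\nu:=b_\chi$ in the second. In both cases $\nu\geq2\alpha-1$. Propositions \ref{fixed} and \ref{generic} and Lemma \ref{euler} show that the limit
\[c_\cX(f,x):=\lim_{\eta\to0^+}\eta^\nu Z_\cX(f,x)\]
exists for every weight, and depends on $x$ only through the values $x_\fp(1)$. We write $c_\cX(f)$ for this limit when $x_\fp(1)=|\fp|^{-1}$.

On its own, such a limit controls only a logarithmic average of the counting function. To remove the average, we use the centre of $G$.

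\begin{proposition}\label{tauber}
For every test function $f$,
\[\sum_{\chi_\varphi\in\cX,\ |\fr(\varphi)|\leq X}f(\varphi)=\Big(\frac{c_\cX(f)}{\Gamma(\nu)}+o(1)\Big)X(\log X)^{\nu-1}.\]
\end{proposition}

\begin{proof}
Since $A$ is central, $\Hom(\Gk,A)$ acts by multiplication on the homomorphisms $\varphi$, preserving $\chi_\varphi$. It acts on test functions through a finite quotient. We may therefore assume that $f(\varphi a)=\theta(a)f(\varphi)$ for a character $\theta$ of this quotient. By global reciprocity, the action preserves the orthogonality conditions in Propositions \ref{fixed} and \ref{generic}. Thus $c_\cX(f)=0$ if $\theta\neq1$. If $\theta=1$, we may assume that $f\geq0$.

Call $\varphi$ \emph{reduced} if $\chi_\varphi\in\cX$ and no inertia group outside $S$ is mapped onto a non-trivial subgroup of $A$. Let $\mu$ be the order of the kernel of \eqref{surj}. By \eqref{surj}, each $\varphi$ with $\chi_\varphi\in\cX$ has exactly $\mu$ factorizations $\varphi=\varphi'a$ with $\varphi'$ reduced, $a\in\Hom(\Gk,A)$, and $\fr(a)$ prime to $\fr(\varphi')$. Indeed, these conditions say that $a$ agrees with $\varphi$ on inertia at each $\fp$ where the inertia image lies in $A$, and is unramified at every other $\fp$. The sum to be estimated is therefore
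\begin{equation}\label{convolution}
\sum_{\varphi'\text{ reduced}}f(\varphi')\,R_\theta\Big(\frac X{|\fr(\varphi')|},\fr(\varphi')\Big),\qquad
R_\theta(Y,\fr):=\frac1\mu\sum_{\substack{|\fr(a)|\leq Y\\(\fr(a),\fr)=1}}\theta(a).
\end{equation}

We first estimate $R_\theta$. Put $m:=\alpha-1\geq1$, and set
\[P_y(s,\fr):=\prod_{\fp\nmid\fr}\Big(1+\frac{g_y(\fp)-1}{|\fp|^s}\Big),\qquad P:=\lim_{\eta\to0^+}\eta^mP_0(s,(1))>0.\]
Here $g_0=g_A$. By \eqref{surj}, the Dirichlet series of $R_1$ is $P_0(s,\fr)$.

If $\theta\neq1$, extend it to a character of $\prod_{v\in S}\Hom(\Gv,A)$ and apply Proposition \ref{poisson}. The Dirichlet series of $R_\theta$ is then a fixed linear combination of the $P_y(s,\fr)$, where $(y_v)_{v\in S}$ represents the inverse of this character. No such $y$ lies in $\Sh(A^*)$, since reciprocity would force $\theta=1$. By Lemma \ref{orbits}, these $P_y$ have poles of order less than $m$.

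Each $P_y(s,(1))$ is a product of Dedekind zeta functions divided by $\zeta_k(s)$, times a series which converges absolutely for $\operatorname{Re}s>1/2$. We apply the Selberg--Delange method \cite[Chapter II.5]{Tenenbaum} with the classical zero-free region for $\zeta_k$. The sum of the coefficients of $P_y(s,(1))$ up to $Y$ is $(c+o(1))Y(\log2Y)^{m-1}$, with $c=P/\Gamma(m)$ for $y=0$ and $c=0$ for $y\notin\Sh(A^*)$.

Define multiplicative functions by
\[w^+(\fp):=1+|\fp|^{-1/2},\qquad w^-(\fp):=\Big(1+\frac{g_A(\fp)-1}{|\fp|}\Big)^{-1}.\]
Write $P_y(s,\fr)/P_y(s,(1))=\sum_\fn d(\fn)|\fn|^{-s}$. Then
\[\sum_\fn|d(\fn)|\,|\fn|^{-3/4}\leq\prod_{\fp\mid\fr}\big(1-|A|\,|\fp|^{-3/4}\big)^{-1}\ll w^+(\fr).\]
We convolve with $d$, treating $|\fn|\leq\log2Y$ and $|\fn|>\log2Y$ separately. Uniformly in $\fr$ and $Y\geq1$, this gives
\begin{equation}\label{inner}
R_\theta(Y,\fr)=Y(\log2Y)^{m-1}\Big(1_{\theta=1}\frac{P\,w^-(\fr)}{\Gamma(m)}+O\big(\delta(Y)w^+(\fr)\big)\Big),
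\end{equation}
where $\delta$ is bounded and tends to $0$ at infinity.

We next sum over reduced homomorphisms. Consider the two weights
\[x^\pm_\fp:=\frac{w^\pm(\fp)|\fp|^{-s}}{1-(g_A(\fp)-1)w^\pm(\fp)|\fp|^{-s}}.\]
They satisfy $x_\fp^\pm/(1+(g_A(\fp)-1)x_\fp^\pm)=w^\pm(\fp)|\fp|^{-s}$, and $x^-_\fp(1)=|\fp|^{-1}$. For a test function $f'\geq0$ which is invariant under $\Hom(\Gk,A)$, the factorization above gives
\[Z_\cX(f',x^\pm)=\prod_\fp\big(1+(g_A(\fp)-1)x^\pm_\fp\big)\sum_{\varphi'\text{ reduced}}\frac{f'(\varphi')\,w^\pm(\fr(\varphi'))}{|\fr(\varphi')|^s}.\]
Hence the last sum is $(c^\pm+o(1))\eta^{m-\nu}$ for some constants $c^\pm\geq0$, with $c^-=c_\cX(f')/P$. Karamata's theorem \cite[Chapter II.7]{Tenenbaum} now yields
\begin{equation}\label{karamata}
\sum_{\substack{\varphi'\text{ reduced}\\|\fr(\varphi')|\leq X}}\frac{f'(\varphi')\,w^\pm(\fr(\varphi'))}{|\fr(\varphi')|}=\Big(\frac{c^\pm}{\Gamma(\nu-m+1)}+o(1)\Big)(\log X)^{\nu-m}.
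\end{equation}

Insert \eqref{inner} into \eqref{convolution}. To bound the error term, use \eqref{karamata} with $w^+$ and $f'=1$. For fixed $\epsilon>0$, the range $|\fr(\varphi')|\leq X^{1-\epsilon}$ contributes $o(X(\log X)^{\nu-1})$. The remaining range contributes $O((\epsilon+o(1))X(\log X)^{\nu-1})$, because $m\geq1$. The error is thus negligible, which settles the case $\theta\neq1$.

If $\theta=1$, use \eqref{karamata} with $w^-$ and $f'=f$. By partial summation, the coefficient of $X(\log X)^{\nu-1}$ is
\[\frac P{\Gamma(m)}\cdot\frac{c^-}{\Gamma(\nu-m)}\int_0^1u^{\nu-m-1}(1-u)^{m-1}\,du=\frac{c_\cX(f)}{\Gamma(\nu)}.\qedhere\]
\end{proof}

\subsection{Conclusion}\label{s:end}

\begin{proof}[Proof of Theorems \ref{main} and \ref{constant}]
At a prime outside $S_0$ there are $|G|$ unramified and $|G|\kappa(\fp)$ ramified local homomorphisms. So $c(\Sigma)$ does not change when we add places to $S$ without imposing conditions at them. We may therefore assume that $S$ is as in Section \ref{s2}.

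Split $\Sigma$ according to the set of primes of $S$ that ramify, and apply Proposition \ref{tauber} to each part with $X$ rescaled. The number of homomorphisms with $\chi_\varphi\in\cX$, $(\varphi_v)\in\Sigma$ and $\rad(\varphi)\leq X$ is then
\begin{equation}\label{count}
\Big(\frac{c_\cX(f_\Sigma)}{\Gamma(\nu)}+o(1)\Big)X(\log X)^{\nu-1},\qquad f_\Sigma:=1_\Sigma\prod_{v\in S}\rad(\varphi_v)^{-1}.
\end{equation}
For $\cX=\cX^\circ$, Proposition \ref{generic} shows that the constant is $c(\Sigma)$. When no conditions are imposed, the constant is positive for each of our sets $\cX$. This is because the trivial tuple occurs in the sums in Propositions \ref{fixed} and \ref{generic}.

We now remove the homomorphisms that are not surjective. Suppose that $\chi_\varphi\neq1$ and that $\varphi$ is not surjective. Then $N\cap\operatorname{im}\varphi$ is normal in $G$ and is a proper subgroup of $N$. So the image of $\varphi$ misses some conjugacy class $\mathcal C\subset N$.

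Add to $S$ any $j$ primes that split completely in $k(\mu_e)$. At each of them, exclude the unramified homomorphisms with Frobenius in $\mathcal C$. By Lemma \ref{orbits}, the orthogonality conditions do not involve these primes. The exclusions therefore multiply the constant in \eqref{count} by at most $(1-1/(2|G|))^j$. Letting $j\to\infty$, we see that \eqref{count} also counts the surjections, provided that $\cX\neq\{1\}$. This proves Theorem \ref{constant}.

Every surjection has $\chi_\varphi$ non-trivial and liftable, and each $G$-extension corresponds to $|\Aut(G)|$ surjections. Adding \eqref{count} over $\cX^\circ$ and the non-trivial liftable cyclotomic characters gives the asymptotic formula of Theorem \ref{main}. If $G=S_3\times A$, then $\beta=2\alpha$ and $\alpha=b(k,A)+1$, so $b=3\alpha-1=3b(k,A)+2$. Since $M_\chi^*$ has at most $3\alpha$ orbits, we have $b_\chi\leq b$ for every $\chi$.
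\end{proof}

\begin{proof}[Proof of Corollary \ref{D6}]
Take $k=\Q$ and $G=S_3\times C_2$. The only non-trivial cyclotomic character is $\omega$. The modules $B^*=(\Z/2)^2$ and $M_\omega^*=\Z/6$ have trivial action, so both groups $\Sh$ vanish and $b=b_\omega=5$. In both families, the Euler factor at $p>3$ is $1+5p^{-s}$.

By the local Euler characteristic formula, the number of homomorphisms $\mathrm G_{\Q_p}\to G$ with a given character $\chi_p$ is $6\,|6|_p^{-1}|H^0(\Q_p,M_{\chi_p}^*)|$. The last factor is $6$ if $\chi_p=\omega$, and $2$ otherwise. There are eight characters $\chi_2$ and four characters $\chi_3$. At the real place, we count the elements of $G$ whose square is $1$. The results are as follows. The mass is $\sum\rad(\varphi_v)^{-1}$, divided by $|G|=12$ on the left and by $|N|=6$ on the right.
\[
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{\text{all }\varphi_v}&\multicolumn{3}{c}{\chi_{\varphi_v}=\omega}\\
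v&\text{number}&\text{unramified}&\text{mass}&\text{number}&\text{unramified}&\text{mass}\\\hline
\infty&8&-&2/3&6&-&1\\
2&240&12&21/2&72&6&13/2\\
3&216&12&20/3&108&0&6
\end{array}
\]
The global factors are $|G|/|H^0(\Q,B^*)|=3$ and $|N|/|H^0(\Q,M_\omega^*)|=1$. Apart from the common factor
\[\frac1{4!}\lim_{s\to1^+}(s-1)^5\prod_{p>3}\Big(1+\frac5{p^s}\Big)=\frac1{4!}\cdot\frac3{28}\prod_p\Big(1-\frac1p\Big)^5\Big(1+\frac5p\Big),\]
the constants in \eqref{count} for $\cX^\circ$ and $\{\omega\}$ are
\[3\cdot\frac23\cdot\frac{21}2\cdot\frac{20}3=140\qquad\text{and}\qquad1\cdot1\cdot\frac{13}2\cdot6=39.\]
Since $|\Aut(G)|=12$, the asymptotic formula follows.

The fields with $\chi_\varphi=\omega$ contain $\Q(\mu_3)$. If $\Q(\mu_3)$ is one of the two other quadratic subfields, then there is a conjugacy class in $N$ which does not occur as Frobenius at any prime $p\equiv1\pmod3$. By the exclusion argument in the previous proof, such fields have density zero. The proportion is therefore $39/(140+39)=39/179$.
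\end{proof}

\end{document}
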